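# The Stable Homotopy Type of Spaces of Holomorphic Maps from a Riemann Surface to a Complex Projective Space

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

For the Riemann sphere the topology of the spaces of based holomorphic maps to $\mathbf P^n$ is well understood. Segal [S] compared them with spaces of continuous maps. Cohen, Cohen, Mann and Milgram [C²M²] then split them stably into configuration spaces, which gives all their homology.

For a surface $M=M_g$ of genus $g\ge1$ much less is known. Segal's theorem gives the homology of $Hol_k^*(M,\mathbf P^n)$ below dimension $(k-2g)(2n-1)$. Kallel and Milgram [KM] went past this range for elliptic curves and, rationally, for hyperelliptic curves. For other curves their method needs the homology of all the Brill–Noether loci as input. Later work has refined or extended the stable theory ([Ba], [A1], [Be]). Aumonier [A2] has organized the unstable part into a Weiss tower. He recovers the splitting of [C²M²] from it, and remarks that he does not expect such splittings in other examples.

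In this paper we show that there is a splitting for every curve, and a closed formula for all the homology, provided that the maps are based to sufficiently high order.

Fix $p\in M$, let $\gamma$ be an $m$-jet at $p$ of a based map to $\mathbf P^n$, and let
$$Hol_k^\gamma\subset Hol_k^*(M,\mathbf P^n)$$
be the space of degree $k$ maps with jet $\gamma$. For smooth maps, fixing a jet in place of a value does not change the homotopy type. For holomorphic maps it turns out to remove the dependence of the homology on the complex structure of $M$.

Throughout we assume that $g\ge1$, $n\ge2$ and $m\ge4(n+1)g$. We also assume that $\gamma$ lies in the dense Zariski open set of (2.2). No condition is placed on $M$ or $p$. We write
$$N=n+1,\qquad \nu(d)=Nd-n(g+m),\qquad \nu=\nu(k).$$
Then $Hol_k^\gamma$ is empty for $\nu<0$, and is otherwise a complex manifold of dimension $\nu$.

Allowing the components of a map to have common roots away from $p$ embeds $Hol_d^\gamma$ in a smooth affine variety $Z_d$. Let $C_j$ be the space of $j$-element subsets of $M-p$.

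**Theorem 6.1:** *There is a stable homotopy equivalence*
$$\Sigma^\infty (Hol_k^\gamma)_+\ \simeq\bigvee_{0\le j\le \nu/N}(C_j\times Z_{k-j})^{\xi_j},$$
*where the summands are the Thom spectra of explicit virtual bundles $\xi_j$ of rank $(2n-1)j$.*

For $g=m=0$ the $Z_d$ are affine spaces and this formula is the splitting of [C²M²]. In positive genus we determine the homology of the $Z_d$ in §3. Put
$$P_e(t)=\sum_{i=0}^{e}\binom{2g}{i}t^i+(N^g-1)\binom{2g-1}{e}t^e .$$

**Theorem 7.1:** *The integral homology of $Hol_k^\gamma$ depends only on $g$, $n$ and $\nu$. Over a field of characteristic $\ell$ its Poincaré polynomial is $\sum_{0\le j\le\nu/N}P_{\nu-Nj}(t)B_j(t)$, where*
$$\sum_jB_j(t)u^j=\frac{1+ut^{2n-1}}{(1-ut^{2n})^{2g}}\prod_{i\ge1}\frac{1+u^{\ell^i}t^{2n\ell^i-1}}{1-u^{\ell^i}t^{2n\ell^i-2}},$$
*and the product is omitted when $\ell=0$.*

Along the way we obtain a form of Segal's theorem whose range is the full complex dimension. A map is called *$e$-connected* if it is bijective on $\pi_i$ for $i<e$ and surjective on $\pi_e$.

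**Theorem 5.4:** *For $\nu\ge0$ the inclusion $Hol_k^\gamma\hookrightarrow Map_k^*(M,\mathbf P^n)$ is $\nu$-connected.*

This range cannot be improved when $\nu<2g$ (see 7.2).

We summarize the argument. In §2 we show that a general jet of high order cuts out a smooth compactification, however special the curve may be. In §3 a Lefschetz theorem shows that $Z_d$ approximates the Jacobian up to its middle dimension. In §4 we set up a spectral sequence for removing common roots. The main step is (5.5): the inclusion $Hol_d^\gamma\subset Z_d$ has a homotopy section. In §6 we use these sections to map each summand into $Hol_k^\gamma$, and the spectral sequence collapses.

The use of common roots comes from [C²M²] and [KM], and the resolution in §4 is of the kind used by Vassiliev [V] and Banerjee [Ba]. The positivity of Picard bundles is used as in Fulton and Lazarsfeld [FL], with the Morse theory of Bott [Bo] and Griffiths [Gr].

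We do not determine the unstable homology for $m=0$, the case studied in [KM]. Nor do we treat $n=1$, where the construction of the sections fails because $\pi_3(\mathbf P^1)\ne0$.

## §1. Preliminaries on Divisors and Jets

Write $M^\circ=M-p$. Let $K$ be the canonical bundle and $z$ a local coordinate at $p$. We identify each $Pic^d(M)$ with the Jacobian $J$ by means of $p$. The base point of $\mathbf P^n$ is $[1:0:\dots:0]$, and we abbreviate the mapping spaces to $Hol_d^*$ and $Map_d^*$.

A based $m$-jet is a tuple $\gamma=(\gamma_1,\dots,\gamma_n)$ of polynomials in $z$ of degree at most $m$ without constant term. These jets form a vector space $\mathcal J\cong\mathbf C^{nm}$. We put $\gamma_0=1$.

**Definition 1.1:** $Z_d^*$ is the space of pairs $(D,f)$, where $D$ lies in the symmetric product $SP^d(M^\circ)$ and $f=(f_1,\dots,f_n)$ with $f_i\in H^0(\mathcal O(D-p))$. The map $\lambda\colon Z_d^*\to\mathcal J$ takes $(D,f)$ to the $m$-jet of $f$, and $Z_d=\lambda^{-1}(\gamma)$.

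Each $f_i$ is determined by its principal part along $D$. Thus $Z_d^*$ is a closed subvariety of a vector bundle of rank $nd$ over the affine variety $SP^d(M^\circ)$. It follows that $Z_d^*$ and $Z_d$ are affine and that $\dim Z_d^*\le Nd$.

Equivalently, a point of $Z_d^*$ is an isomorphism class of pairs $(L,s)$. Here $L=\mathcal O(D)$ has degree $d$, and $s=(1,f)\in H^0(L)^N$ satisfies $s_0(p)\ne0$ and $s_i(p)=0$ for $i\ge1$. Let $\mu\colon Z_d^*\to J$ be the Abel–Jacobi map $(L,s)\mapsto L$. By Riemann–Roch:

(1.2) For $d\ge2g$ the map $\mu$ is a bundle of affine spaces, and $Z_d^*$ is smooth of dimension $Nd-ng$.

A *root* of $(L,s)$ will mean a common zero of the $s_i$. The spaces $Hol_d^*\subset Z_d^*$ and $Hol_d^\gamma\subset Z_d$ consist of the points without roots. Roots are added by the maps
$$SP^j(M^\circ)\times Z_{d-j}^*\longrightarrow Z_d^*,\qquad (B,(D,f))\mapsto(B+D,f).\tag{1.3}$$
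These maps commute with $\lambda$. They are finite, since addition of divisors is finite and the principal parts along $D$ form a subbundle of those along $B+D$.

## §2. A Smooth Compactification of $Hol_d^\gamma$

Let $E\subset\mathcal O^N$ be the locally free subsheaf defined at $p$ by
$$u_i\equiv\gamma_iu_0 \pmod {z^{m+1}},\qquad 1\le i\le n.$$
It has degree $-n(m+1)$. Let $E'\subset E$ be defined by $u_0(p)=0$. Then $E'(p)$ is the sheaf attached in the same way to the $(m-1)$-jet of $\gamma$.

**Definition 2.1:** $Q_d$ is the space of pairs $(L,[s])$ with $L\in Pic^d(M)$ and $[s]$ a line in $H^0(E\otimes L)$. The subspace $Q_d'$ is defined likewise using $E'$. Thus $Z_d=Q_d-Q_d'$.

Choose a reduced divisor $A\subset M^\circ$ of degree $a$ so large that $d+a-m-1\ge2g-1$. Since $E'\supset\mathcal O(-(m+1)p)^N$, the groups $H^1(E'\otimes L(A))$ and $H^1(E\otimes L(A))$ vanish.

Normalize the Poincaré bundle to be trivial at $p$. The spaces $H^0(E\otimes L(A))$ then form a vector bundle $V$ on $J$. Let $X$ be the bundle of lines in $V$. The evaluation $s\mapsto s_0(p)$ is a section $h$ of $\mathcal O_X(1)$, and its zero set $X'$ is a bundle of hyperplanes.

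Taking principal parts along $A$ gives a section $\sigma$ of $\mathcal O_X(1)\otimes F$. Here $F$ has fibre $\bigoplus_{q\in A}L(A)_q^{\oplus N}$, so it is a sum of $Na$ topologically trivial line bundles on $J$. The zero sets of $\sigma$ on $X$ and $X'$ are $Q_d$ and $Q_d'$. Riemann–Roch gives $\dim X=\nu(d)+Na$.

**Proposition 2.2:** *For $\gamma$ in a dense Zariski open subset of $\mathcal J$ the following hold for all $d\le k$.*

*(a) The section $\sigma$ is transverse to zero on both $X$ and $X'$.*

*(b) If $d\ge2g$, then $\gamma$ is a regular value of $\lambda\colon Z_d^*\to\mathcal J$.*

*In particular $Z_d$ is empty if $\nu(d)<0$, and otherwise is smooth of dimension $\nu(d)$.*

PROOF: Part (b) is generic smoothness. The assertion for $X'$ is the assertion for $X$ with $(d-1,m-1)$ in place of $(d,m)$. So it suffices to treat $X$ under the weaker assumption $m+1\ge4Ng$.

Consider the linear map
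$$H^0(K)^N\longrightarrow K/z^{2Ng}K,\qquad(\omega_0,\dots,\omega_n)\mapsto\sum\gamma_i\omega_i.\tag{2.3}$$
It is injective when $\gamma_i=z^{(2g-1)i}$. Indeed, a nonzero holomorphic form vanishes to order at most $2g-2$. So the nonzero terms of the sum have distinct orders, all less than $(2g-1)N$. Hence (2.3) is injective for $\gamma$ in a dense open set $\mathcal J^\circ$.

Let $\gamma$ vary in $\mathcal J^\circ$. By generic smoothness it is enough to prove that $\sigma$ is transverse to zero on the total space of the resulting family of varieties $X$.

At a zero $(\gamma,L,s)$, the cokernel of the derivative in the $s$ direction is $H^1(E\otimes L)$. Varying $L$ contributes the image of $s\colon H^1(\mathcal O)\to H^1(E\otimes L)$. A variation $\dot\gamma$ contributes, up to sign, the coboundary of the element $(0,\dot\gamma_1s_0,\dots,\dot\gamma_ns_0)$ of $L^{\oplus N}/(E\otimes L)$.

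Suppose that transversality fails. Serre duality gives a nonzero tuple $w=(w_0,\dots,w_n)$ of meromorphic sections of $K\otimes L^{-1}$ with these properties.

1. The $w_i$ have poles only at $p$, of order at most $m+1$, and $\sum\gamma_iw_i$ is regular at $p$.
2. $\sum s_iw_i=0$.
3. $\operatorname{Res}_p(z^cs_0w_i)=0$ for $1\le c\le m$ and $i\ge1$.

Let $b$ be the least order of vanishing of the $s_i$ at $p$.

Suppose $b\ge m+1$. Choose a nonzero component $s_c$ and put $\omega_i=s_cw_i$. By (1) these forms are holomorphic and $\sum\gamma_i\omega_i$ vanishes to order at least $m+1$.

Suppose $b\le m$. Then $s_0$ has order exactly $b$, and we put $\omega_i=s_0w_i$. By (3) and (1) each $\omega_i$ has at most a simple pole at $p$, so it is holomorphic by the residue theorem. By (1), $\sum\gamma_i\omega_i$ vanishes to order at least $b$. By (2),
$$\sum\gamma_i\omega_i=\sum(\gamma_is_0-s_i)\,\omega_i/s_0,$$
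which vanishes to order at least $m+1-b$.

In both cases $\omega\ne0$, and $\sum\gamma_i\omega_i$ vanishes to order at least $(m+1)/2\ge2Ng$. This contradicts the injectivity of (2.3). ∎

**Remark 2.4:** Transversality in all degrees amounts to the absence of nilpotent Higgs fields of rank one on $E$ and $E'$. For a general bundle this follows from Laumon's theorem on very stable bundles [L]. The proof above gives an explicit order of jet that works on every curve.

From now on $\gamma$ is fixed as in (2.2). Note that $\nu(d)\ge0$ implies $d>4ng$, so (1.2) applies to such $d$ and to $d-1$.

## §3. The Structure of the Spaces $Z_d$

In this section $e=\nu(d)\ge0$.

**Proposition 3.1:** *The map $\mu\colon Z_d\to J$ is $e$-connected, and $Z_d$ has the homotopy type of a finite complex of dimension at most $e$.*

PROOF: The second assertion is the theorem of Andreotti and Frankel [AF] on smooth affine varieties. The space $X-X'$ is a bundle of affine spaces over $J$, so it remains to show that the pair $(X-X',Z_d)$ is $e$-connected.

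The Picard bundle with fibres $H^0(L(A))$ has ample dual ([FL], [ACGH, Ch. VII]), and $V$ is a subbundle of a sum of copies of it. Hence $\mathcal O_X(1)$ is ample. Give it a metric of positive curvature, and give the summands of $F$ flat metrics.

By (2.2), for small $r>0$ the space $\{|\sigma|\le r\}-X'$ deformation retracts to $Z_d$. We may also take $r$ to be a regular value of $|\sigma|$ on both $X$ and $X'$. Put $W=\{|\sigma|\ge r\}-X'$. It suffices to prove that $W$ is obtained from $\partial W$ by attaching cells of dimension at least $e+1$.

For $0<\delta<1$ the function
$$\Phi=\log|\sigma|^2-\delta\log|h|^2$$
is proper and bounded below on $W$. Near the compact set $\{|\sigma|=r\}$ choose a smooth vector field $v$ that is tangent to $X'$ and satisfies $v(\log|\sigma|^2)=1$. Tangency implies that $v(\log|h|^2)$ is bounded. So for small $\delta$ we have $v\Phi>0$ along $\partial W$, and $v$ points into $W$.

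In suitable local frames,
$$\Phi=\log\sum_{c=1}^{Na}|\sigma_c|^2-(1-\delta)\psi-\delta\log|h_0|^2,$$
where $\sigma_c$ and $h_0$ are holomorphic and $\psi$ is strictly plurisubharmonic. The last term is pluriharmonic on $W$. The Levi form of the first term is pulled back from $\mathbf P^{Na-1}$, so it vanishes on a subspace of complex dimension at least $\dim X-Na+1=e+1$. On this subspace the Levi form of $\Phi$ is negative definite.

Perturb $\Phi$ to a Morse function with the same properties. Every critical point then has index at least $e+1$. Choose a gradient-like field equal to $v$ near $\partial W$. Its descending flow leaves $W$ at every point of $\partial W$. Hence $W$ is built from $\partial W$ with one cell for each critical point, of dimension equal to the index. ∎

**Proposition 3.2:** *$H_*(Z_d;\mathbf Z)$ is free, with Poincaré polynomial $P_e(t)$.*

PROOF: By (3.1) the homology agrees with that of $J$ below dimension $e$, is free in dimension $e$, and vanishes above it. So only the Euler characteristic is needed.

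By the logarithmic Gauss–Bonnet formula, $\chi(Z_d)$ is the top Chern number of $T_{Q_d}(-\log Q_d')$. In $K$-theory this bundle is
$$(V-F-1)\otimes\mathcal O(1)+g.$$
Let $\theta$ be the theta class and let $\eta=c_1(\mathcal O(1))$. The Picard bundle has total Chern class $\exp(-\theta)$ [ACGH, Ch. VII]. The quotient of the sum of $N$ copies of it by $V$ is an iterated extension of trivial line bundles. So $V-F-1$ has rank $e-g$ and total Chern class $\exp(-N\theta)$. Therefore
$$c\big(T_{Q_d}(-\log Q_d')\big)=\sum_i\frac{(-N\theta)^i}{i!}(1+\eta)^{e-g-i}.$$

The class of $Q_d$ in $X$ is $\eta^{Na}$, the total Segre class of $V$ is $\exp(N\theta)$, and $\int_J\theta^g=g!$. Hence, for $i\le\min(e,g)$,
$$\int_{Q_d}\theta^i\eta^{e-i}=N^{g-i}\frac{g!}{(g-i)!}.$$
Since $\binom{e-g-i}{e-i}=(-1)^{e-i}\binom{g-1}{e-i}$, we obtain
$$\chi(Z_d)=(-1)^eN^g\sum_i\binom gi\binom{g-1}{e-i}=(-1)^eN^g\binom{2g-1}{e}.$$
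This equals $P_e(-1)$, because $\sum_{i\le e}(-1)^i\binom{2g}i=(-1)^e\binom{2g-1}e$. ∎

**Remark 3.3:** For $e=0$ we find $N^g$ points. This is the known number of maximal line subbundles of a general bundle [O]. The intersection numbers used above are also known; see [Gi].

## §4. The Spectral Sequence

Let $Y_d$ stand for either $Z_d$ or $Z_d^*$. Let $\iota\colon H\hookrightarrow Y_k$ be the open set of points without roots, and let $\epsilon$ be the sign local system on $C_j$.

The map $M^\circ\times Y_{k-1}\to Y_k$ of (1.3) is finite, and its fibre over a point is the set of roots of that point. Removing the diagonals from its $j$-fold fibre power and dividing by the symmetric group gives the map $a_j\colon C_j\times Y_{k-j}\to Y_k$. Its complex of alternating Čech cochains is therefore
$$0\to\iota_!\mathbf Z\to\mathbf Z\to a_{1!}\epsilon\to a_{2!}\epsilon\to\cdots.\tag{4.1}$$
This complex is exact. At a point with roots, its stalk is the augmented cochain complex of the simplex on those roots.

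Tensoring (4.1) with a bounded complex of sheaves $\mathcal A$ on $Y_k$ gives a spectral sequence
$$E_1^{j,q}=H_c^q(C_j\times Y_{k-j};\epsilon\otimes a_j^*\mathcal A)\Longrightarrow H_c^{j+q}(H;\mathcal A).\tag{4.2}$$
We may restrict (4.1) to an open subset of $Y_k$. Extension by zero then gives a map of spectral sequences.

Assume $\nu\ge0$ and let $\mathcal A$ be a local system. When $Y_{k-j}$ is smooth of the expected dimension, $C_j\times Y_{k-j}$ has complex dimension $\dim Y_k-nj$. By Poincaré duality, the term of column $j$ that contributes to $H_i(H;\mathcal A)$ is then
$$H_{i-(2n-1)j}(C_j\times Y_{k-j};\epsilon\otimes\mathcal A).\tag{4.3}$$
For $Y=Z$ this describes every column. For $Y=Z^*$ it describes the columns with $k-j\ge2g$. The next lemma deals with the others.

**Lemma 4.4:** *We have $(2n-1)(k-2g)-2ng\ge\nu+2$. For $Y=Z^*$, the columns with $k-j<2g$ have no nonzero terms contributing to $H_i$ with $i\le\nu+1$.*

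PROOF: Since $2n-1\ge N$, the left side of the inequality is at least $\nu+n(m-5g)$, and $m\ge12g$.

A nonzero term $E_1^{j,q}$ has $q\le2j+2N(k-j)$. It contributes to $H_i$ with
$$i=2(Nk-ng)-j-q\ge(2n-1)j-2ng.$$
For $j>k-2g$ this exceeds $\nu+1$. ∎

## §5. The Stable Range

Write $\pi=\pi_1(J)$. In the first two lemmas we assume $\nu\ge3$.

The points with roots have complex codimension at least $n\ge2$ in each of the manifolds $Z_k$ and $Z_k^*$. By (1.2) and (3.1), all four spaces in the square
$$\begin{matrix}Hol_k^\gamma&\longrightarrow&Hol_k^*\\ \downarrow&&\downarrow\\ Z_k&\longrightarrow&Z_k^*\end{matrix}\tag{5.1}$$
are therefore connected with fundamental group $\pi$.

**Lemma 5.2:** *Both horizontal maps in (5.1) are $\nu$-connected, and*
$$\pi_{\nu+1}(Hol_k^*,Hol_k^\gamma)\longrightarrow\pi_{\nu+1}(Z_k^*,Z_k)$$
*is surjective.*

PROOF: For the lower map this is (3.1) together with (1.2).

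Let $\mathcal K$ be the derived direct image of $\mathbf Z$ under the inclusion $\mathcal J-\gamma\subset\mathcal J$. Let $S$ be a complex manifold mapping holomorphically to $\mathcal J$ with $\gamma$ as a regular value, and let $S_\gamma$ be the fibre. The pullback of $\mathcal K$ to $S$ is the cone of the Gysin map $\mathbf Z_{S_\gamma}[-2nm]\to\mathbf Z_S$. Its compactly supported cohomology is thus Poincaré dual to $H_*(S,S_\gamma)$, with any local coefficients.

Apply (4.2) on $Z_k^*$ with $\mathcal A=\lambda^*\mathcal K\otimes\mathbf Z[\pi]$. The spectral sequence converges to $H_*(Hol_k^*,Hol_k^\gamma;\mathbf Z[\pi])$. For $k-j\ge2g$, the term of column $j$ contributing to $H_i$ is
$$H_{i-(2n-1)j}\big(C_j\times Z_{k-j}^*,\ C_j\times Z_{k-j};\ \epsilon\otimes\mathbf Z[\pi]\big).$$
This vanishes when $i-(2n-1)j\le\nu-Nj$. For $\nu-Nj\ge0$ this follows from (3.1), and otherwise the degree is negative. So it vanishes for $i\le\nu+(n-2)j$, and in particular for $i\le\nu$.

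For $k-j<2g$ the space $Z_{k-j}$ is empty. So $\mathcal A$ pulls back to a local system, and (4.4) applies.

Thus the relative homology vanishes through dimension $\nu$. Moreover, the differentials leaving column $0$ in dimension $\nu+1$ have zero targets. Hence the edge map to $H_{\nu+1}(Z_k^*,Z_k;\mathbf Z[\pi])$ is onto. The relative Hurewicz theorem for the universal covers now gives the lemma. ∎

The inclusion $\mathbf P^n\subset\mathbf P^\infty$ is $(2n+1)$-connected. It therefore induces a $(2n-1)$-connected map $Map_k^*\to K(\mathbf Z^{2g},1)$. In particular $\pi_1(Map_k^*)=\mathbf Z^{2g}$ and $\pi_2(Map_k^*)=0$.

**Lemma 5.3:** *The inclusion $Hol_k^*\subset Map_k^*$ is $\nu$-connected.*

PROOF: Segal's theorem [S] says that the inclusion is a homology equivalence up to dimension $(k-2g)(2n-1)$. By (4.4) this number is at least $\nu+2$. Both fundamental groups are abelian, so the inclusion identifies them.

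We claim that $\pi$ acts nilpotently on the homology of both universal covers through dimension $\nu$. For $Map_k^*$ this holds because a component of the space of based maps from a finite connected complex is a nilpotent space [HMR, Ch. II].

For $Hol_k^*$ use (4.2) with $\mathcal A=\mathbf Z[\pi]$. By (4.3) and (4.4), each relevant term is the homology, with coefficients $\epsilon$, of the induced $\pi$-cover of $C_j\times Z_{k-j}^*$ for some $j$ with $k-j\ge2g$. This cover fibres over $C_j$ with contractible fibre, and the deck transformations cover the identity of $C_j$. So $\pi$ acts trivially on each term, and the claim follows.

Suppose that $H_i(Map_k^*,Hol_k^*;\mathbf Z[\pi])\ne0$ for some $i\le\nu$, and take $i$ least. This is a nonzero nilpotent $\pi$-module, so its coinvariants are nonzero. But the coinvariants are $H_i(Map_k^*,Hol_k^*;\mathbf Z)=0$. So these groups vanish for $i\le\nu$, and the Hurewicz theorem finishes the proof. ∎

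**Theorem 5.4:** *For $\nu\ge0$ the inclusion $Hol_k^\gamma\subset Map_k^*$ is $\nu$-connected.*

PROOF: For $\nu\ge3$ combine (5.2) and (5.3).

If $\nu\le2$, then $Z_{k-1}$ is empty, so $Hol_k^\gamma=Z_k$. The identifications $\pi\cong\pi_1(Hol_k^*)\cong\pi_1(Map_k^*)$ still hold, by the same arguments. Since $\pi_2(Map_k^*)=0$, the result follows from (3.1). ∎

**Proposition 5.5:** *For every $d\le k$ there is a map $\kappa_d\colon Z_d\to Hol_d^\gamma$ whose composite with the inclusion into $Z_d$ is homotopic to the identity.*

PROOF: It suffices to treat $d=k$. We may assume $\nu\ge3$, since otherwise the two spaces are equal.

We first construct a map $(S^1)^{2g}\to Map_k^*$ that is an isomorphism on $\pi_1$. The space of all based maps $M\to\mathbf P^n$ is the homotopy fibre of the product of commutators
$$(\Omega\mathbf P^n)^{2g}\longrightarrow\Omega\mathbf P^n.$$
Map $(S^1)^{2g}$ to the source by using a generator of $\pi_1(\Omega\mathbf P^n)$ in each factor. Each commutator then factors through $S^1\wedge S^1$. It is null because $\pi_3(\mathbf P^n)=0$. So the map lifts to the homotopy fibre, and the action of $\pi_2(\mathbf P^n)$ moves the lift into the component of degree $k$.

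Now $Z_k$ is, up to homotopy, a complex of dimension at most $\nu$. By (5.3) and the map just constructed, there is a map $Z_k\to Hol_k^*$ inducing the identity of $\pi$. Since $Z_k^*$ is a $K(\pi,1)$, this map is a homotopy lift of $Z_k\subset Z_k^*$. In other words, the homotopy pullback $R$ of $Z_k\to Z_k^*\leftarrow Hol_k^*$ has a section over $Z_k$.

By (5.2), the homotopy fibres of the two horizontal maps of (5.1) are $(\nu-1)$-connected, and the map between them is onto on $\pi_\nu$. That map is therefore $\nu$-connected. Hence so is $Hol_k^\gamma\to R$. Using the dimension of $Z_k$ once more, we lift the section to $Hol_k^\gamma$. ∎

## §6. The Stable Splitting

Let $\xi_j$ be the virtual real vector bundle on $C_j\times Z_{k-j}$ whose fibre at $(B,(D,f))$ is
$$\bigoplus_{q\in B}\Big(\mathcal O(B+D)_q^{\oplus N}-\mathbf R^3\Big).$$
It has rank $(2n-1)j$ and orientation system $\epsilon$.

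**Theorem 6.1:** *There is a stable homotopy equivalence*
$$\bigvee_{0\le j\le\nu/N}(C_j\times Z_{k-j})^{\xi_j}\longrightarrow\Sigma^\infty(Hol_k^\gamma)_+.$$

PROOF: Put $\Delta=Z_k-Hol_k^\gamma$. Let
$$S_j=C_j\times Hol_{k-j}^\gamma\subset Z_k$$
be the locus of points with exactly $j$ roots, all of them simple.

*A neighbourhood of $S_j$.* Take $(L,s)\in S_j$, with set of roots $B$. For each $q\in B$ some component of $s$ has a simple zero at $q$. For nearby points of $Z_k$, evaluate the other $n$ components at the nearby zero of that component. This gives a local holomorphic map $\varphi_q$ to $\mathbf C^n$, and $\Delta$ is locally the union of the zero sets of the $\varphi_q$.

The common kernel of the differentials $d\varphi_q$ consists of the first order deformations of $(L,s)$ that keep all $j$ roots. Dividing out the roots identifies these with the tangent vectors to $C_j\times Z_{k-j}$. By (2.2) they form a space of dimension $\nu-nj$. So $(\varphi_q)_{q\in B}$ is a submersion.

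Thus $\Delta$ consists locally of $j$ smooth sheets meeting transversely along $S_j$. The normal bundle of $S_j$ has fibre
$$\bigoplus_{q\in B}\mathcal N_q,\qquad\mathcal N_q=L_q^{\oplus N}/ds(T_qM).$$
A trivialization of $TM^\circ$ identifies $\xi_j|S_j$ with $\bigoplus(\mathcal N_q-\mathbf R)$.

There is a tubular neighbourhood $\rho\colon U\to S_j$ in which the sheets are the coordinate subbundles $\{v_q=0\}$. To construct it, choose a smooth retraction $\rho$ of a neighbourhood onto $S_j$. Normalize the local equations of each sheet so that their derivative along $S_j$ is the projection to $\mathcal N_q$. Then patch them by a partition of unity to a section of $\rho^*\mathcal N_q$, apply the inverse function theorem, and shrink to a bundle of polydiscs.

After rescaling, $U-\Delta$ is a bundle over $S_j$ with fibre $\prod_q(\mathcal N_q-0)$. Let $T\subset Hol_k^\gamma$ be its subbundle of products of unit spheres.

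*The maps.* The normal bundle of $T$ in $U$ is $\bigoplus_q\mathbf R$, which is pulled back from $S_j$. Take the fibrewise Pontryagin–Thom collapse and twist it by the negative of this bundle. This gives a stable map $\tau_j\colon S_j^{\xi_j}\to T_+$.

By (5.5) we have $(1\times\kappa_{k-j})^*\xi_j\cong\xi_j$. So we can form the composite
$$\alpha_j\colon(C_j\times Z_{k-j})^{\xi_j}\xrightarrow{\,1\times\kappa_{k-j}\,}S_j^{\xi_j}\xrightarrow{\,\tau_j\,}T_+\longrightarrow(Hol_k^\gamma)_+.$$

*The effect in homology.* Restrict (4.1) to $U$. Its spectral sequence has no columns beyond the $j$-th, and the $j$-th column is $H_*(S_j;\epsilon)$. This column therefore consists of permanent cycles and has an edge map
$$H_{i-(2n-1)j}(S_j;\epsilon)\longrightarrow H_i(U-\Delta).\tag{6.2}$$

We claim that (6.2) is $\tau_{j*}$ up to sign. On a fibre of $\rho$, the resolution is the tensor product of the $j$ complexes $\mathbf Z\to\mathbf Z_{\{v_q=0\}}$. So (6.2) is induced by a morphism $\epsilon[-j]\to R(\rho|_{U-\Delta})_!\mathbf Z$ that is an isomorphism onto the lowest cohomology sheaf. That sheaf has stalk $H_c^j((\mathbf C^n-0)^j)=\mathbf Z$.

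The map $\tau_{j*}$ takes a cycle to its full preimage in $T$. It is induced by a morphism of the same kind, since the product of spheres is Poincaré dual to a generator of this stalk. Such a morphism is determined by its effect on the lowest cohomology sheaf. So the two maps agree up to a sign on each component of $S_j$, as claimed.

Now map the spectral sequence of $U$ to that of $Z_k$. On column $j$ we obtain the map
$$H_*(S_j;\epsilon)\longrightarrow H_*(C_j\times Z_{k-j};\epsilon)$$
induced by inclusion. It has right inverse $(1\times\kappa_{k-j})_*$. Hence every element of column $j$ for $Z_k$ is a permanent cycle. This holds for all $j$, so the spectral sequence of $Z_k$ collapses at $E_1$.

By the claim, $\alpha_{j*}$ lands in the $j$-th step of the associated filtration of $H_*(Hol_k^\gamma;\mathbf Z)$. It induces an isomorphism onto the $j$-th graded piece. The filtration is finite, so $\bigvee\alpha_j$ is an integral homology isomorphism. Both spectra are bounded below, so it is an equivalence. ∎

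## §7. The Homology of $Hol_k^\gamma$

**Theorem 7.1:** *For every abelian group $G$,*
$$H_i(Hol_k^\gamma;G)\cong\bigoplus_{0\le j\le\nu/N}\ \bigoplus_b\ H_b(Z_{k-j};\mathbf Z)\otimes H_{i-b-(2n-1)j}(C_j;\epsilon\otimes G),$$
*where $H_*(Z_{k-j};\mathbf Z)$ is free with Poincaré polynomial $P_{\nu-Nj}(t)$. In particular these groups depend only on $g$, $n$ and $\nu$. Over a field, the Poincaré polynomial is $\sum_{0\le j\le\nu/N}P_{\nu-Nj}(t)B_j(t)$, with $B_j$ as in §0.*

PROOF: The first formula follows from (6.1), the Thom isomorphism, (3.2) and the Künneth theorem.

The groups $H_{*-(2n-1)j}(C_j;\epsilon)$ form the weight $j$ part of the homology of the configuration space of $M^\circ$ with labels in $S^{2n-1}$. Since $2+(2n-1)$ is odd, the theorem of Bödigheimer, Cohen and Taylor [BCT] applies over any field. It identifies the sum of these groups over $j$ with
$$H_*(\Omega^2S^{2n+1})\otimes H_*(\Omega S^{2n+1})^{\otimes2g},$$
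as a vector space graded by dimension and weight.

The homology of $\Omega S^{2n+1}$ is polynomial on one class of dimension $2n$ and weight $1$. In characteristic $\ell>0$ the homology of $\Omega^2S^{2n+1}$ is, additively, the tensor product of two algebras:

- an exterior algebra on classes of dimension $2n\ell^i-1$ and weight $\ell^i$, for $i\ge0$;
- a polynomial algebra on classes of dimension $2n\ell^i-2$ and weight $\ell^i$, for $i\ge1$.

In characteristic $0$ only the first exterior class remains. This gives the series $\sum B_j(t)u^j$ of §0. ∎

**Remark 7.2:** The components of the based mapping space are homotopy equivalent. So letting $k$ grow in (5.4) and (7.1) shows that $Map_k^*$ has Poincaré series $(1+t)^{2g}\sum_jB_j(t)$. Comparing the coefficients of $t^\nu$ gives
$$b_\nu(Hol_k^\gamma)-b_\nu(Map_k^*)\ \ge\ (N^g-1)\binom{2g-1}{\nu}.$$
Thus the inclusion in (5.4) is not $(\nu+1)$-connected when $0\le\nu<2g$.

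**Example 7.3:** For an elliptic curve we have $P_0=N$, $P_1=1+(N+1)t$, and $P_e=(1+t)^2$ for $e\ge2$. Only the last summand in (7.1) can differ from the corresponding part of the homology of the mapping space.

**Example 7.4:** Take $g=n=2$, $m=25$ and $k=19$, so that $\nu=3$. Then $P_3=1+4t+6t^2+12t^3$, $P_0=9$ and $B_1=t^3+4t^4$. For every curve of genus two, the homology of $Hol_{19}^\gamma$ is therefore free with Poincaré polynomial
$$1+4t+6t^2+21t^3+36t^4.$$
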